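\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\pr}{\operatorname{Pr}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the stability criterion for \\ parallel queues with coupled service rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the theorem of Borst, Jonckheere and Leskel\"a that determines, up to its
boundary, the stability region of parallel queues whose service rates are partially decreasing and
have uniform limits at infinity. A short self-contained proof of the full theorem is given. Queue
lengths are allowed to be infinite, so that the system and all its saturated versions become one
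monotone Markov chain on a compact space. The theorem then follows from two drift arguments,
without ergodic theorems, hitting times, or perturbed service rates.
\end{abstract}

\noindent {\bf Keywords:} stability region, coupled processors, monotone Markov chain, backward
coupling, compactification

\vspace{1ex}

\noindent {\bf AMS Subject Classification:} 60K25, 60J27, 90B22

\section{Introduction}
\label{sec:intro}

Queues with separate arrival streams may still interact through their service, as when a base
station is slowed down by busy neighbors or an idle server helps another one. We study the Markov
model of this situation, where each queue has a Poisson input and a service rate that is a function
of the whole vector of queue lengths. The question is to find the arrival rates for which the
system is stable.

A classical approach is to saturate some of the queues and to compute their mean drifts while the
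others are in equilibrium. It underlies the theory of random walks in an
orthant~\cite{fayolle1995}, and was combined with stochastic comparison by Rao and
Ephremides~\cite{rao1988} and Szpankowski~\cite{szpankowski1994} to analyze random access systems.
Borst, Jonckheere and Leskel\"a~\cite[Theorem~4]{borst2008} showed that it gives a sharp answer
whenever the service rates are partially decreasing and have uniform limits at infinity. The weaker
notion of rate stability is treated in~\cite{jonckheere2010}.

The proof in~\cite{borst2008}, which is the only one we know of, passes through two other theorems,
five propositions and eight lemmas. Its longer half concerns instability. There the service rates
of a saturated system are perturbed, transience is deduced from the ergodic theorem, a law of large
numbers and the Skorohod map, and the conclusion is carried back by a comparison of hitting times.
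The arrival rates are then perturbed repeatedly, while keeping track of all orderings of the
queues, to remove the cases where some drift is zero.

In this paper we prove the same theorem from two lemmas and two propositions, using only elementary
facts about compactness and bounded convergence. There are three simplifications. First, uniform
limits make the service rates continuous on $(\Z_+\cup\{\infty\})^N$, so that one construction
covers all saturated systems. Second, the necessary condition for stability comes from integrating
one bounded test function against the stationary distribution. Third, we define the saturated
service rates, and prove this necessary condition, whether or not the saturated system is stable.
Zero drifts then need no separate treatment, and the repeated perturbation reduces to multiplying
the arrival rates by a constant $c<1$.

The individual tools are not new. The backward construction is due to Loynes~\cite{loynes1962}, and
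was applied to interfering queues in~\cite{sankararaman2019}. Infinite queue lengths and the lower
invariant measure were used by Stolyar~\cite{stolyar2015} to study the stability of a monotone load
distribution model. Exponentiating a multistep drift near an invariant boundary is a standard
device in stochastic population theory~\cite{benaim2019,hening2018}, and bounding such a drift by
its value at the least state appears in~\cite{kompalli2009}. From~\cite{borst2008} we keep three
ideas: the monotone coupling, the fact that a queue cannot have a negative long-run drift, and the
derivation of continuity from domination and uniqueness. No result from these works is assumed.

Section~\ref{sec:model} introduces the model and the region that appears in the theorem.
Section~\ref{sec:mbd} constructs the chain and derives the two drift conditions, and
Section~\ref{sec:queues} states and proves the main theorem. Section~\ref{sec:applications} gives
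further uses of the argument, and Section~\ref{sec:conclusion} concludes.

\section{Model description}
\label{sec:model}

\subsection{Queues and service allocations}

Let $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$. Vectors are ordered coordinatewise, and the words
increasing and decreasing are meant in the weak sense. The queue length process $X$ is the
continuous-time Markov process on $\Z_+^N$ that jumps from $x$ to $x+e_i$ at rate $\lambda_i>0$,
and to $x-e_i$ at rate $\phi_i(x)1(x_i>0)$, where $e_i$ is the $i$-th unit vector. The service
allocation $\phi:\Z_+^N\to\R_+^N$ is bounded and satisfies two conditions.
\begin{enumerate}[(i)]
\item It is \emph{partially decreasing}: for each $i$,
\begin{equation}
\label{eq:monotone}
\phi_i(x)\ge\phi_i(y)\quad\text{whenever $x\le y$ and $x_i=y_i$}.
\end{equation}
\item It has \emph{uniform limits at infinity}: for each $I\subsetneq[N]$, as
$\min_{j\notin I}x_j\to\infty$, the vector $\phi(x)$ converges to a function of $(x_i)_{i\in I}$,
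uniformly in these variables.
\end{enumerate}
Service rates may vanish, so $X$ need not be irreducible.

\subsection{Stability notions and saturated systems}

A process on a countable set is \emph{stable} if its one-dimensional distributions are tight, that
is, if for each $\epsilon>0$ some finite set has probability at least $1-\epsilon$ at every time.
Otherwise it is \emph{unstable}.

For $0\le n<N$, put
\[
\ell^n\phi_i(x_1,\dots,x_n)=\lim_{r\to\infty}\ \inf_{x_{n+1},\dots,x_N>r}\phi_i(x),
\]
which by (ii) is an ordinary limit. The saturated system $Y^n$ consists of queues $1,\dots,n$ with
arrival rates $\lambda_i$ and service rates $\ell^n\phi_i$. For $j>n$, let
\[
L^n_j(\lambda)=\sum_{x\in\Z_+^n}\ell^n\phi_j(x)\,\pi^n(x)
\]
when $Y^n$ has exactly one stationary distribution $\pi^n$, and $L^n_j(\lambda)=0$ when it does
not. The system $Y^0$ has a single state, so $L^0_j=\ell^0\phi_j$. As in~\cite{borst2008}, we
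denote by $\cS(\phi)$ the set of all $\lambda\in(0,\infty)^N$ such that, after some relabeling of
the queues,
\begin{equation}
\label{eq:defS}
\lambda_n<L^{n-1}_n(\lambda),\qquad n=1,\dots,N.
\end{equation}

Two normalizations are convenient. We replace $\phi_i(x)$ by $\phi_i(x)1(x_i>0)$. This preserves
(i) and (ii), and changes neither the processes nor the numbers $L^n_j$ with $j>n$. Further,
multiplying $\lambda$ and $\phi$ by the same positive constant only changes the unit of time, and
multiplies $\cS(\phi)$ by that constant. When studying a given $\lambda$, along with smaller and
nearby vectors, we may therefore assume that all arrival and service rates are less than
$h=1/(2N)$.

\section{Birth and death processes with infinite queues}
\label{sec:mbd}

\subsection{Stochastic comparison}

Let $K=(\Z_+\cup\{\infty\})^N$, a compact metrizable space in the product topology, and let
$\infty\pm1=\infty$. We partition $K$ into the \emph{faces}
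\[
K_I=\{x\in K:\ x_i<\infty\text{ if and only if }i\in I\},\qquad I\subseteq[N].
\]
The least state of $K_I$, equal to $0$ on $I$ and to $\infty$ elsewhere, is denoted by $o_I$.

Extend $\phi$ to each face by its limit in (ii). Then $\phi(y)=\lim_m\phi(y\wedge m)$ for all
$y\in K$, where $y\wedge m$ is the coordinatewise truncation, so~\eqref{eq:monotone} holds on $K$.
The extension is continuous. Indeed, given $x\in K_I$ and $\epsilon>0$, consider the neighborhood
of $x$ formed by the states $y$ that agree with $x$ on $I$ and exceed $r$ elsewhere. For large $r$,
the bound $|\phi(y)-\phi(x)|\le\epsilon$ holds at its finite states by (ii), and hence at all its
states by truncation.

Let $(i_k,u_k)$, $k\ge1$, be independent and uniform on $[N]\times(-h,h)$, and define random maps
of $K$ by
\[
F_k(x)=
\begin{cases}
x+e_{i_k}, & 0<u_k<\lambda_{i_k},\\
x-e_{i_k}, & -\phi_{i_k}(x)<u_k<0,\\
x, & \text{otherwise}.
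\end{cases}
\]
They generate a Markov chain that never changes its face. Its transition operator $P=P_\lambda$ is
given by
\begin{equation}
\label{eq:P}
\begin{split}
Pf(x)-f(x)={}&\sum_i\lambda_i\bigl(f(x+e_i)-f(x)\bigr)\\
&+\sum_{i:\,x_i>0}\phi_i(x)\bigl(f(x-e_i)-f(x)\bigr).
\end{split}
\end{equation}
Thus $P_\lambda f(x)$ is jointly continuous in $(\lambda,x)$ whenever $f$ is continuous on $K$. The
right side of~\eqref{eq:P} is the generator of $X$ on $K_{[N]}=\Z_+^N$, and that of $Y^n$ on
$K_{[n]}$. Each of these processes is therefore the chain on the corresponding face, run at the
jump times of a unit-rate Poisson process, and has the same stationary distributions as that chain.

The backward composition $Z_k(x)=F_1\circ\dots\circ F_k(x)$, with $Z_0(x)=x$, has the distribution
$P^k(x,\cdot)$.

\begin{lemma}
\label{the:comparison}
The state $Z_k(x)$ is increasing in $x$ and in $\lambda$. As $k\to\infty$, the sequence $Z_k(o_I)$
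increases to a limit $Z^I=Z^I(\lambda)$ in $K$, whose distribution is stationary for $P$. This
limit is increasing in $\lambda$ and decreasing in $I$.
\end{lemma}

\begin{proof}
Let $x\le y$ and $\lambda\le\lambda'$. Apply $F_k$ to $x$ using $\lambda$, and to $y$ using
$\lambda'$. If $x$ moves up, then so does $y$. A downward move of $y$ in coordinate $i$ can break
the order only if $x_i=y_i$, and in that case $x$ moves down too, by~\eqref{eq:monotone}. This
proves the first claim.

Since $F_{k+1}(o_I)\ge o_I$, we get $Z_{k+1}(o_I)\ge Z_k(o_I)$, so the limit exists. For continuous
$f$, letting $k\to\infty$ in $\E f(Z_{k+1}(o_I))=\E Pf(Z_k(o_I))$ gives
\begin{equation}
\label{eq:stationary}
\E f(Z^I)=\E Pf(Z^I),
\end{equation}
which is stationarity. The last claim follows from the first, because $o_I$ is decreasing in $I$.
\end{proof}

Call a set $I\subseteq[N]$ \emph{ergodic} if $P$ has a stationary distribution concentrated on
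$K_I$. The empty set is ergodic, since its face is a single state.

\begin{lemma}
\label{the:faces}
Let $I\subseteq[N]$.
\begin{enumerate}[(a)]
\item If $I$ is ergodic, then the stationary distribution on $K_I$ is unique and equals the
distribution of $Z^I$. It charges every state of $K_I$ whose coordinates are all large enough.
\item If $I$ is not ergodic, then $\pr(Z^I\in K_I)=0$.
\item For any initial state, $X$ is stable if and only if $[N]$ is ergodic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A nonzero invariant measure $\mu$ on $K_I$ satisfies $\mu(x+e_i)\ge\lambda_i\mu(x)$ for
$i\in I$, so it charges every state of $K_I$ with large enough coordinates. In particular, two such
measures cannot have disjoint supports. Let $\pi$ and $\pi'$ be stationary distributions on $K_I$.
The measure $\mu=(\pi-\pi')^+$ satisfies $\mu P\ge\mu$, and equality holds because the total masses
agree. Likewise $(\pi'-\pi)^+$ is invariant. These two measures have disjoint supports, so one of
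them is zero, and $\pi=\pi'$.

Given $x\in K_I$, choose $y\ge x$ with $\pi(y)>0$. By Lemma~\ref{the:comparison} and the inequality
$\pi(y)P^k(y,\cdot)\le\pi$, for all $i\in I$, $k$ and $r$,
\begin{equation}
\label{eq:tight}
\pr(Z_k(x)_i>r)\le\pr(Z_k(y)_i>r)\le\frac{\pi\{z:z_i>r\}}{\pi(y)}.
\end{equation}
The right side is independent of $k$ and tends to zero as $r\to\infty$. Taking $x=o_I$ shows that
$Z^I\in K_I$ almost surely, so $Z^I$ has the distribution $\pi$ by uniqueness.

(b) The chain neither enters nor leaves $K_I$. If $\pr(Z^I\in K_I)>0$, then conditioning $Z^I$ on
this event gives a stationary distribution on $K_I$.

(c) If $X(0)=x$, then the distribution of $X(t)$ is the mixture of the distributions $P^k(x,\cdot)$
with Poisson weights of mean $t$. When $[N]$ is ergodic, these are tight by~\eqref{eq:tight}.
Otherwise $|Z_k(x)|\ge|Z_k(0)|\to\infty$ almost surely by (b), so $|X(t)|\to\infty$ in probability.
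\end{proof}

\subsection{Marginal drift conditions}

For every $I$, ergodic or not, define the saturated service rates
\[
R^I_j(\lambda)=\E\phi_j(Z^I),\qquad j\notin I.
\]
The $j$-th coordinate of $Z^I$ is always infinite. Hence Lemma~\ref{the:comparison}
and~\eqref{eq:monotone} show that
\begin{equation}
\label{eq:Rmonotone}
R^I_j(\lambda)\text{ is decreasing in }\lambda\text{ and increasing in }
I\subseteq[N]\setminus\{j\}.
\end{equation}
Define also the $k$-step drifts
\[
D^k_j(x)=\sum_{m=0}^{k-1}\bigl(\lambda_j-P^m\phi_j(x)\bigr),
\]
which are continuous on $K$. One step of the chain changes a finite coordinate $x_j$ by
$\lambda_j-\phi_j(x)$ on average, so
\begin{equation}
\label{eq:drift}
D^k_j(x)=\E Z_k(x)_j-x_j\qquad\text{if }x_j<\infty.
\end{equation}
Moreover, $P^m\phi_j(o_I)\to\E\phi_j(Z^I)$ by bounded convergence, so for all $I$ and $j$,
\begin{equation}
\label{eq:limit}
\lim_{k\to\infty}k^{-1}D^k_j(o_I)=\lambda_j-\E\phi_j(Z^I).
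\end{equation}

\begin{proposition}
\label{the:sufficient}
If $I$ is ergodic, $j\notin I$, and $\lambda_j<R^I_j(\lambda)$, then $J=I\cup\{j\}$ is ergodic.
\end{proposition}

\begin{proof}
Almost surely $o_J\le Z^J\le Z^I$ and $Z^I\in K_I$, so $Z^J\in K_I\cup K_J$. Suppose that $J$ is
not ergodic. By Lemma~\ref{the:faces}, $Z^J$ then lies in $K_I$ almost surely and, being
stationary, has the same distribution as $Z^I$. Now~\eqref{eq:drift} and~\eqref{eq:limit} give the
contradiction
\[
0\le\lim_{k\to\infty}k^{-1}\E Z_k(o_J)_j=\lambda_j-\E\phi_j(Z^J)=\lambda_j-R^I_j(\lambda)<0.
\qedhere
\]
\end{proof}

In the following converse, the set $I$ is not required to be ergodic.

\begin{proposition}
\label{the:necessary}
If $X$ is stable, then for every $I\subsetneq[N]$ there exists $j\notin I$ such that
$\lambda_j\le R^I_j(\lambda)$.
\end{proposition}

\begin{proof}
Suppose that $\lambda_j>R^I_j(\lambda)$ for all $j\notin I$. By~\eqref{eq:limit}, we can fix
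$k\ge1$ such that $D^k_j(o_I)>1$ for all $j\notin I$. If $x\ge o_I$, then $Z_m(x)\ge Z_m(o_I)$, and
both states are infinite outside $I$. Hence~\eqref{eq:monotone} gives $D^k_j(x)\ge D^k_j(o_I)>1$
for all $j\notin I$. The function
\[
V(x)=\sum_{j\notin I}\exp(-x_j/k^2)
\]
is continuous on $K$ and vanishes only for $x\ge o_I$. It is therefore bounded below by some
$\delta>0$ on the compact set $\{x\in K:\min_{j\notin I}D^k_j(x)\le1\}$.

Let $x\in\Z_+^N$ satisfy $V(x)<\delta$. For each $j\notin I$, the increment $\Delta=Z_k(x)_j-x_j$
has $|\Delta|\le k$ and $\E\Delta=D^k_j(x)>1$. Since $e^{-u}\le1-u+u^2$ for $|u|\le1$,
\[
\E\exp(-\Delta/k^2)\le1-\frac{\E\Delta}{k^2}+\frac1{k^2}<1.
\]
Multiplying by $\exp(-x_j/k^2)$ and summing over $j\notin I$ gives $P^kV(x)<V(x)$.

Put $W=\min(V,\delta)$. Since $P^kW\le\min(P^kV,\delta)$, we have $P^kW\le W$ on $\Z_+^N$, with
strict inequality where $V<\delta$. By Lemma~\ref{the:faces}, the chain has a stationary
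distribution $\pi$ on $\Z_+^N$ that charges all states with large enough coordinates, and hence
some state where $V<\delta$. Thus $\pi(P^kW)<\pi(W)$, which contradicts stationarity.
\end{proof}

\section{Stability of the queueing system}
\label{sec:queues}

We can now prove the main theorem, which is Theorem~4 of~\cite{borst2008}.

\begin{theorem}[Borst, Jonckheere and Leskel\"a]
\label{the:main}
Let $\phi$ be a bounded, partially decreasing service allocation with uniform limits at infinity.
Then $\cS(\phi)$ is open. For every initial state, $X$ is stable if $\lambda\in\cS(\phi)$, and
unstable if $\lambda\in(0,\infty)^N$ is not in the closure of $\cS(\phi)$.
\end{theorem}

\begin{proof}
\emph{Stability.} By Lemma~\ref{the:faces}(a), $L^n_j$ equals $R^{[n]}_j$ if $[n]$ is ergodic, and
it is zero otherwise. Hence~\eqref{eq:defS} implies
\begin{equation}
\label{eq:chain}
\lambda_n<R^{[n-1]}_n(\lambda),\qquad n=1,\dots,N.
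\end{equation}
Conversely, if~\eqref{eq:chain} holds, then Proposition~\ref{the:sufficient} shows in turn that
$[1],\dots,[N]$ are ergodic. So~\eqref{eq:chain} is equivalent to~\eqref{eq:defS}, and by
Lemma~\ref{the:faces}(c) it implies that $X$ is stable.

\emph{Instability.} Suppose that $X$ is stable. Apply Proposition~\ref{the:necessary} to
$I=\emptyset$, add the resulting index $j$ to $I$, and repeat until $I=[N]$. Label the queues in
the order in which they were added. For $0<c<1$ and all $n$, \eqref{eq:Rmonotone} then gives
\[
c\lambda_n<\lambda_n\le R^{[n-1]}_n(\lambda)\le R^{[n-1]}_n(c\lambda).
\]
Hence $c\lambda\in\cS(\phi)$ for all such $c$, and $\lambda$ is in the closure of $\cS(\phi)$.

\emph{Openness.} Let $\lambda$ satisfy~\eqref{eq:chain}. By~\eqref{eq:Rmonotone}, each of these
inequalities is preserved when the arrival rates are lowered. It therefore suffices to find $c>1$
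such that $c\lambda$ satisfies them all. Assume inductively that the first $n-1$ of them hold at
$c_0\lambda$ for some $c_0>1$. Then $I=[n-1]$ is ergodic at $c_0\lambda$, by
Proposition~\ref{the:sufficient}. As $c\downarrow1$, the states $Z^I(c\lambda)$ decrease to a limit
$Z^*$, which lies in $K_I$ almost surely because $o_I\le Z^*\le Z^I(c_0\lambda)$.
Write~\eqref{eq:stationary} for $c\lambda$ and let $c\downarrow1$. The joint continuity of
$P_\lambda f(x)$ shows that the distribution of $Z^*$ is stationary for $P_\lambda$, so by
Lemma~\ref{the:faces}(a) it is the distribution of $Z^I(\lambda)$. Consequently
\begin{equation}
\label{eq:open}
\lim_{c\downarrow1}R^I_n(c\lambda)=\E\phi_n(Z^*)=R^I_n(\lambda)>\lambda_n,
\end{equation}
and the first $n$ inequalities hold at $c\lambda$ when $c>1$ is close enough to one.
\end{proof}

\section{Applications}
\label{sec:applications}

The proof of Theorem~\ref{the:main} is complete. This section shows that the same argument also
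yields the two intermediate theorems of~\cite{borst2008}, and a way to test whether
$\lambda\in\cS(\phi)$.

\subsection{Partial stability}
\label{sec:partial}

Assume that the first $n$ inequalities in~\eqref{eq:defS} hold, so that $[n]$ is ergodic. Every
finite state lies below a state of $K_{[n]}$, so Lemma~\ref{the:comparison} and~\eqref{eq:tight}
show that $X_1,\dots,X_n$ are stable. If in addition $n<N$ and $\lambda_j>L^n_j(\lambda)$ for all
$j>n$, then $X$ is unstable by Proposition~\ref{the:necessary}, and hence so is
$(X_{n+1},\dots,X_N)$. These are the conclusions of Theorems~2 and~3 of~\cite{borst2008}.

The first of those theorems does not assume uniform limits, and our argument can do without them
too. Extend a bounded, partially decreasing $\phi$ to $K$ by taking lower limits along finite
states. The extension is lower semicontinuous. It satisfies~\eqref{eq:monotone}, because if
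$x\le y$ and $x_i=y_i$, then any sequence of finite states tending to $x$ lies below one that tends
to $y$ and has the same $i$-th coordinates. At a state with $x_i<\infty$, the lower limit defining
$\phi_i$ is a true limit by monotonicity, so $\phi_i$ is continuous there. At a state with
$x_i=\infty$, the factor $f(x-e_i)-f(x)$ in~\eqref{eq:P} vanishes. Thus $P_\lambda f(x)$ is still
jointly continuous for continuous $f$, and Lemmas~\ref{the:comparison} and~\ref{the:faces} are
unchanged. Fatou's lemma gives $\limsup_k k^{-1}D^k_j(o_I)\le\lambda_j-\E\phi_j(Z^I)$ in place
of~\eqref{eq:limit}, and ``$\ge$'' in place of the first equality in~\eqref{eq:open}. This is
enough for Proposition~\ref{the:sufficient}, and so for stability, partial stability and openness.

The instability statement, on the other hand, can fail without uniform limits. If $N=2$ and
$\phi_i(x)=x_i/(x_1+x_2)$ for $x\neq0$, then $\ell^0\phi=0$ and $\cS(\phi)$ is empty. Yet $X_1+X_2$
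is an $M/M/1$ queue, which is stable for $\lambda_1+\lambda_2<1$.

\subsection{Finding the order of the queues}

A vector $\lambda$ belongs to $\cS(\phi)$ if and only if for every $I\subsetneq[N]$ there exists
$j\notin I$ with $\lambda_j<R^I_j(\lambda)$. Indeed, under this condition an ordering that
satisfies~\eqref{eq:chain} can be built one index at a time. Conversely, if~\eqref{eq:chain} holds
and $j$ is the least index outside $I$, then $[j-1]\subseteq I$, and~\eqref{eq:Rmonotone} gives
$\lambda_j<R^I_j(\lambda)$.

There is thus no need to examine all $N!$ orderings. Start from $I=\emptyset$, and keep adding any
$j\notin I$ with $\lambda_j<R^I_j(\lambda)$. Whatever choices are made, this procedure reaches
$[N]$ exactly when $\lambda\in\cS(\phi)$. All sets met along the way are ergodic, so each step
requires the stationary distribution of one saturated system.

\section{Conclusion}
\label{sec:conclusion}

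We gave a short proof of the stability criterion of Borst, Jonckheere and Leskel\"a under its
original hypotheses. Once infinite queues are admitted, every saturated system has a canonical
stationary distribution, and its mean service rates are monotone in the arrival rates. The criterion
then says that the inequalities~\eqref{eq:chain}, for some ordering of the queues, are sufficient
for stability in their strict form and necessary in their weak form. Like the original theorem, it
makes no claim about arrival rates on the boundary of the region, where either behavior can
occur~\cite{borst2008}.

\end{document}
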